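# A SHORT PROOF THAT RANDOM POTENTIALS STRICTLY ENHANCE PINNING

Claude

*Autonomous unpublished manuscript*

A polymer, modeled by a Markov chain, receives a reward $u+V_i$ if it is at the site 0 at time $i$, where the $V_i$ are i.i.d. with mean 0. Alexander and Sidoravicius proved that the disorder strictly lowers the critical value of $u$ for pinning. We give a short, self-contained proof. Jensen's inequality, applied to the first-return decomposition of the partition function, bounds a negative moment by induction on the length. The argument covers every irreducible chain, needs only integrable disorder and gives an explicit bound on the gap between the critical points. We also show that finiteness of the quenched critical point, which is part of the original statement, requires an additional hypothesis.

*AMS subject classifications.* Primary 82D60; secondary 82B44, 60K35.

*Key words and phrases.* Pinning, polymer, quenched disorder, critical point, negative moments.

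## 1. Introduction

Two physical questions motivate the model studied here.

**Problem 1.1.** A directed polymer runs alongside a linear defect, which attracts some of the monomers that touch it and repels others. Can the defect hold a positive fraction of the monomers even when it is repulsive on average?

**Problem 1.2.** A solid-on-solid interface in the plane lies above a wall whose affinity for the interface varies randomly from site to site. Does this wall bind the interface more strongly than a uniform wall with the same mean affinity?

Both questions lead to the following model. Let $\{X_i\}$ be an irreducible Markov chain started from a state 0, with law $P^X$, and let $L_n$ count its visits to 0 at times $1,\dots,n$. The *disorder* $\{V_i,i\ge1\}$ is an i.i.d. integrable sequence with mean 0. We write $P^V$ for its law, $\langle\cdot\rangle$ for expectation under $P^V$, and $M_V(s)=\langle e^{sV_1}\rangle$. Given $\beta>0$ and $u\in\mathbb R$, a trajectory $x$ of length $n$ has weight

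$$\exp\Big(\beta\sum_{i=1}^n(u+V_i)\mathbf 1_{\{x_i=0\}}\Big)\,P^X(X_1=x_1,\dots,X_n=x_n).$$

Let $Z_n(A)$ be the total weight of an event $A$ and $Z_n$ that of all trajectories, with $Z_0=1$. The Gibbs measure is $\mu_n(A)=Z_n(A)/Z_n$. The polymer is *pinned* at $(\beta,u)$ if there is $\delta>0$ such that

$$\mu_n(L_n>\delta n)\to1\qquad P^V\text{-a.s.}$$

Raising $u$ multiplies the weights by an increasing function of $L_n$, so it cannot decrease $\mu_n(L_n>\delta n)$. The infimum of the $u$ at which pinning occurs is the *quenched critical point* $u_c^q(\beta)$. By Theorem 3.1 it is also the critical point of almost every individual realization of the disorder. The same infimum for $V_i\equiv0$ is the *deterministic critical point* $u_c^d(\beta)$. When $M_V(\beta)<\infty$, averaging the weights over the disorder gives the *annealed critical point* $u_c^a(\beta)=u_c^d(\beta)-\beta^{-1}\log M_V(\beta)$.

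The main theorem of Alexander and Sidoravicius [1, Theorem 1.5] is that $u_c^q<u_c^d$. Heuristically, the chain profits by choosing when to return. Suppose that its shortest possible excursion has length $r$ and probability $p$, and that after each return it inspects only the reward $V$ lying $r$ steps ahead. By taking the shortest excursion with probability $q$ instead of $p$, it gains $q\beta V$ and pays the relative entropy of $q$ with respect to $p$. Longer excursions end at uninspected rewards, which average to 0. The best $q$ yields a net gain of $\log(1-p+pe^{\beta V})$, and this has positive mean.

The proof in [1] groups the excursions in pairs, conditions on every second return and estimates large deviations of the rewards collected in between. Giacomin [4, Chapter 5] gives a streamlined treatment for regularly varying excursion laws, and a related lower bound on the free energy, conditioning on widely spaced returns, appears in [2, Section 3]. Closest to our proof is the work of Pétrélis [5] on simple random walk, from which we take the idea of inspecting the reward at the end of the shortest excursion. He tilts the excursion law, changes it again in a disorder-dependent way, and then estimates the energy and the entropy of the resulting process.

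We instead apply Jensen's inequality once to the recursion for $Z_n$. This requires no auxiliary process, no conditioning on the returns and no entropy estimate. Because we apply it to a negative power of $Z_n$, the almost sure conclusion follows from the Borel–Cantelli lemma, without renewal theory, concentration inequalities or the existence of the free energy. The induction is a counterpart, for negative exponents, of the fractional moment method of [3, 6], which is used there to exclude pinning.

Let $E_1\le\infty$ be the time of the first return to 0. For finite $m$ and $n$ put

$$K(m)=P^X(E_1=m),\qquad \overline K(n)=P^X(E_1>n),\qquad r=\min\{m:K(m)>0\},$$

and define

$$a=\liminf_n\Big(-\frac1n\log\overline K(n)\Big)\in[0,\infty],\qquad M(t)=\sum_{1\le m<\infty}K(m)e^{tm},\qquad \Lambda=\lim_{t\nearrow a}M(t)\in(0,\infty].$$

In particular, if $\overline K$ does not decay exponentially, then $a=0$ and $\Lambda=P^X(E_1<\infty)$. We prove the following in Section 4.

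**Theorem 1.3.** *Let $\{X_i\}$ be an irreducible Markov chain with $u_c^d(1)>-\infty$, and let the $V_i$ be i.i.d., integrable and nonconstant, with mean 0. Then $a$ and $\Lambda$ are finite, $p=K(r)e^{ar}/\Lambda$ lies in $(0,1)$, and for every $\beta>0$,*

$$u_c^q(\beta)\le u_c^d(\beta)-\frac1\beta\big\langle\log(1-p+pe^{\beta V_1})\big\rangle<u_c^d(\beta)<\infty.\tag{1.1}$$

*In particular, the polymer is pinned at $(\beta,u_c^d(\beta))$. If $M_V(\beta)<\infty$, then also $u_c^q(\beta)\ge u_c^a(\beta)>-\infty$.*

The chain may be periodic, transient or exponentially recurrent, and no regularity of $K$ is assumed. For simple random walk on $\mathbb Z$ we have $\Lambda=1$ and $p=1/2$, so (1.1) gives $\beta u_c^q(\beta)\le-\langle\log\cosh(\beta V_1/2)\rangle$.

Theorem 1.5 of [1] assumes that $\langle e^{t|V_1|}\rangle<\infty$ for some $t>0$. Theorem 1.3 contains all its conclusions with one exception: [1] asserts $u_c^q(\beta)>-\infty$ for every $\beta$, even when $M_V(\beta)=\infty$. That assertion is false, as the next result shows.

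**Proposition 1.4.** *Suppose that $K(m)=6/(\pi m)^2$ for $m\ge1$ and that $V_1+1$ is exponential with mean 1. Then $u_c^d(\beta)=0$ for all $\beta$, but $u_c^q(\beta)=-\infty$ for all $\beta>2$.*

This $K$ is realized by the irreducible chain on $\{0,1,2,\dots\}$ that jumps from 0 to $m-1$ with probability $K(m)$ and otherwise steps down by 1.

## 2. The deterministic critical point

We begin by locating $u_c^d$.

**Theorem 2.1.** *For every irreducible chain and every $\beta>0$, we have $\beta u_c^d(\beta)=-\log\Lambda\in[-\infty,\infty)$.*

The proof rests on two criteria, which we state for general disorder so that they can be used again.

**Lemma 2.2.** *Let the $V_i$ be i.i.d. and integrable with mean 0, possibly identically 0.*

(i) *If $\liminf_n n^{-1}\log Z_n\ge-t$ a.s. for some real $t<a$, then the polymer is pinned.*

(ii) *If $\rho=e^{\beta u}M_V(\beta)\Lambda<1$, then the polymer is not pinned.*

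**Proof.** For every real $t<a$, both $C_t=\sup_{n\ge0}e^{tn}\overline K(n)$ and $M(t)$ are finite. Let $T_j$ be the time of the $j$th return, with $T_0=0$. Decomposing at the last return before or at time $n$ gives

$$P^X(L_n=j)=\sum_{k=0}^nP^X(T_j=k)\,\overline K(n-k)\le C_te^{-tn}\sum_{k=0}^nP^X(T_j=k)e^{tk}\le C_te^{-tn}M(t)^j.\tag{2.1}$$

(i) Fix $t'\in(t,a)$ and $\lambda,\delta>0$. On $\{L_n\le\delta n\}$ the exponent in the weight is at most $\lambda\delta n+\sum_{i\le n}(\beta(u+V_i)-\lambda)^+$. By (2.1) at $t'$ and the strong law of large numbers, a.s.

$$\limsup_n\frac1n\log Z_n(L_n\le\delta n)\le-t'+\big\langle(\beta(u+V_1)-\lambda)^+\big\rangle+\delta\big(\lambda+\log^+M(t')\big).$$

Taking $\lambda$ large and then $\delta$ small makes the right side less than $-t$. Hence $\mu_n(L_n\le\delta n)\to0$ a.s.

(ii) Since $\Lambda<\infty$ and $M(t)\ge K(r)e^{tr}$, we have $a<\infty$. Thus $\overline K(n)>0$ for all $n$. Fix $\delta>0$ and choose $t<a$ with $a-t<\delta\log(1/\rho)$. Using $Z_n\ge\overline K(n)$, then (2.1) and $M(t)\le\Lambda$, we get

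$$\langle\mu_n(L_n>\delta n)\rangle\le\frac1{\overline K(n)}\sum_{j>\delta n}\big(e^{\beta u}M_V(\beta)\big)^jP^X(L_n=j)\le\frac{C_te^{-tn}\rho^{\delta n}}{(1-\rho)\overline K(n)}.$$

The right side tends to 0 along a subsequence on which $\overline K(n)=e^{-an+o(n)}$. By bounded convergence, $\mu_n(L_n>\delta n)$ cannot tend to 1 a.s. $\square$

For $t\in\mathbb R$ put $Y_n=e^{tn}Z_n>0$, and let $Y_n^{(m)}$ be the same quantity computed from the shifted disorder $V_{m+1},V_{m+2},\dots$. Keeping only the trajectories whose first return occurs by time $N$, we obtain from the Markov property that

$$Y_n\ge e^{\beta u}\sum_{m=r}^NK(m)e^{tm+\beta V_m}\,Y^{(m)}_{n-m},\qquad n\ge N\ge r.\tag{2.2}$$

**Proof of Theorem 2.1.** Let $V_i\equiv0$. If $e^{\beta u}\Lambda<1$, Lemma 2.2(ii) excludes pinning. If $e^{\beta u}\Lambda>1$, choose $t<a$ and $N$ with $e^{\beta u}\sum_{m\le N}K(m)e^{tm}\ge1$. Then (2.2) gives $Y_n\ge\min_{k<n}Y_k$ for $n\ge N$. Hence $\inf_nY_n>0$, and Lemma 2.2(i) gives pinning. $\square$

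## 3. Self-averaging of the critical point

Let $A(u,\delta)$ be the event that $\mu_n(L_n\le\delta n)\to0$ at $(\beta,u)$. The critical point of an individual realization is

$$u_c(\beta,\{V_i\})=\inf\{u:A(u,\delta)\text{ occurs for some }\delta>0\}.$$

As in [1], the zero–one law shows that it is nonrandom.

**Theorem 3.1.** *For each $\beta>0$, $u_c(\beta,\{V_i\})=u_c^q(\beta)$ a.s.*

**Proof.** Changing finitely many $V_i$ multiplies all $\mu_n$-probabilities by factors bounded away from 0 and $\infty$, uniformly in $n$. Thus $A(u,\delta)$ is a tail event. So, almost surely, for all rational $u$ and $\delta>0$, it occurs exactly when it has probability 1. Rational values suffice, because $A(u,\delta)$ increases with $u$ and decreases with $\delta$. $\square$

## 4. Proof of Theorem 1.3

By Theorem 2.1 and the hypothesis, $\Lambda<\infty$ and $u_c^d(\beta)=-\beta^{-1}\log\Lambda$ is finite. The bound $u_c^q\ge u_c^a$ is then Lemma 2.2(ii).

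As in the proof of that lemma, $a<\infty$ and $\overline K(r)>0$. Monotone convergence gives $\Lambda=M(a)$. The chain can avoid 0 at times $1,\dots,r$, and by irreducibility it can return afterward. So $K(m)>0$ for some $m>r$, and $0<p<1$. Strict concavity of the logarithm gives $\log(1-p+pe^x)>px$ for $x\ne0$, whence

$$\psi=\big\langle\log(1-p+pe^{\beta V_1})\big\rangle>p\beta\langle V_1\rangle=0.$$

It remains to prove pinning whenever $\beta u+\log\Lambda+\psi>0$. Fix such a $u$, and for $t<a$ and $N>r$ put

$$W=K(r)e^{tr+\beta V_r}+\sum_{m=r+1}^NK(m)e^{tm}.$$

Note that $|\log W|\le\beta|V_r|+\text{const}$. As $t\nearrow a$ and $N\nearrow\infty$, $W$ increases to $\Lambda(1-p+pe^{\beta V_r})$. By monotone convergence we can fix $t<a$ and $N$ with

$$\beta u+\langle\log W\rangle>0.\tag{4.1}$$

We will deduce from (4.1) that

$$\liminf_n\frac1n\log Z_n\ge-t\qquad\text{a.s.},\tag{4.2}$$

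which gives pinning by Lemma 2.2(i).

Assume first, as in [1], that $|V_1|$ has a finite exponential moment. For $n\ge N$, write (2.2) as

$$Y_n\ge e^{\beta u}W\sum_{m=r}^Nq_mR_m,$$

where

$$q_r=\frac{K(r)e^{tr+\beta V_r}}W,\quad R_r=Y^{(r)}_{n-r},\qquad\text{and}\qquad q_m=\frac{K(m)e^{tm}}W,\quad R_m=e^{\beta V_m}Y^{(m)}_{n-m}\quad(m>r).$$

The $q_m$ sum to 1. The essential point is that *$W$ and the $q_m$ depend only on $V_r$, while the $R_m$ depend only on $V_{r+1},V_{r+2},\dots$.*

For small $s>0$ let $y_n=\langle Y_n^{-s}\rangle$. This is finite because $Z_n\ge\exp(-\beta\sum_{i\le n}|u+V_i|)$. We have $\langle R_r^{-s}\rangle=y_{n-r}$ and $\langle R_m^{-s}\rangle=M_V(-s\beta)\,y_{n-m}$ for $m>r$. Also $M_V\ge1$, since $\langle V_1\rangle=0$. Convexity of $x\mapsto x^{-s}$ and independence therefore give, for $n\ge N$,

$$y_n\le\sum_{m=r}^N\big\langle(e^{\beta u}W)^{-s}q_m\big\rangle\big\langle R_m^{-s}\big\rangle\le\varphi(s)\max_{k<n}y_k,\tag{4.3}$$

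where

$$\varphi(s)=M_V(-s\beta)\,\big\langle(e^{\beta u}W)^{-s}\big\rangle.$$

The function $\varphi$ is a product of two moment generating functions that are finite near 0. It satisfies $\varphi(0)=1$ and, by (4.1), $\varphi'(0)=-\beta u-\langle\log W\rangle<0$. Fix a small $s>0$ with $\varphi(s)\le1$. Induction in (4.3) shows that $\sup_ny_n\le\max_{k<N}y_k<\infty$. Then $P^V(Y_n\le n^{-2/s})\le y_n/n^2$ is summable, and the Borel–Cantelli lemma gives (4.2).

If $V_1$ is only integrable, let $V_i'=V_i\mathbf 1_{\{|V_i|\le b\}}-\langle V_1\mathbf 1_{\{|V_1|\le b\}}\rangle$. These variables are bounded with mean 0, and $\varepsilon_b=\langle|V_1-V_1'|\rangle\to0$ as $b\to\infty$. Replacing $V$ by $V'$ changes $\langle\log W\rangle$ by at most $\beta\varepsilon_b$. So for large $b$, (4.1) holds for $V'$, and hence so does (4.2). The replacement changes $\log Z_n$ by at most $\beta\sum_{i\le n}|V_i-V_i'|$. The strong law thus gives $\liminf_nn^{-1}\log Z_n\ge-t-\beta\varepsilon_b$ a.s., and letting $b\to\infty$ proves (4.2). $\square$

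## 5. Proof of Proposition 1.4

Here $a=0$ and $\Lambda=1$, so $u_c^d=0$ by Theorem 2.1. Fix $\beta>2$ and $u\in\mathbb R$. As in the proof of [1, Theorem 1.6], we let the chain return only at unusually large rewards.

For $y>0$, the gaps $G_1,G_2,\dots$ between the successive times $i$ with $V_i>y-1$, counted from time 0, are i.i.d. geometric with mean $e^y$. The number $J_n$ of such times in $[1,n]$ satisfies $J_n/n\to e^{-y}$ a.s. The variables $\xi_j=\beta(u+y-1)+\log K(G_j)$ are i.i.d. and integrable. Since $\langle\log G_1\rangle\le y$,

$$\langle\xi_1\rangle\ge\beta(u+y-1)+\log(6/\pi^2)-2y,$$

which is positive for large $y$. The trajectories that return exactly at those $J_n$ times give

$$Z_n\ge\overline K(n)\exp\Big(\sum_{j\le J_n}\xi_j\Big).$$

As $\overline K(n)\ge K(n+1)$ decays only polynomially, the strong law yields $\liminf_nn^{-1}\log Z_n\ge e^{-y}\langle\xi_1\rangle>0$ a.s. By Lemma 2.2(i) the polymer is pinned at $(\beta,u)$, and $u$ was arbitrary. $\square$

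## References

[1] Alexander, K. S. and Sidoravicius, V. (2006). Pinning of polymers and interfaces by random potentials. *Ann. Appl. Probab.* **16** 636–669.

[2] Berger, Q., Caravenna, F., Poisat, J., Sun, R. and Zygouras, N. (2014). The critical curves of the random pinning and copolymer models at weak coupling. *Comm. Math. Phys.* **326** 507–530.

[3] Derrida, B., Giacomin, G., Lacoin, H. and Toninelli, F. L. (2009). Fractional moment bounds and disorder relevance for pinning models. *Comm. Math. Phys.* **287** 867–887.

[4] Giacomin, G. (2007). *Random Polymer Models.* Imperial College Press, London.

[5] Pétrélis, N. (2006). Polymer pinning at an interface. *Stochastic Process. Appl.* **116** 1600–1621.

[6] Toninelli, F. L. (2008). Disordered pinning models and copolymers: Beyond annealed bounds. *Ann. Appl. Probab.* **18** 1569–1587.
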